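\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{llll}{Lopsided local lemma}
\newtheorem*{haxell}{Haxell's theorem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}

\title{Correspondence colouring from local occupancy alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Kang, Pirot and Sereni showed that local $(\beta,\gam)$-occupancy of the hard-core model bounds the fractional chromatic number of a graph of maximum degree $\Delta$ by $\beta+\gam\Delta$. To bound the correspondence chromatic number they needed a quantile form of this property and several side conditions. We remove these hypotheses. Strong local occupancy, at any fugacity, implies that the correspondence chromatic number is at most $9(\beta+\gam\Delta)$, and asymptotically at most $\beta+\gam\Delta$ whenever this quantity is $o(\Delta)$. The bounds are explicit and extend to local list sizes. The proof is a counting argument, built on a switching that exhibits a hard-core model inside a uniformly random colouring. By a separate argument we also prove their theorem under ordinary local occupancy, which they had left open.
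\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Shearer~\cite{She83} proved that an $n$-vertex triangle-free graph of maximum degree $\Delta$ has an independent set of size $(1-o(1))n\log\Delta/\Delta$. Molloy~\cite{Mol19} matched this with a list colouring from $(1+o(1))\Delta/\log\Delta$ colours, and Bernshteyn~\cite{Ber19} extended Molloy's bound to correspondence colouring. Building on~\cite{DJPR18,DJKP20}, Davies, Kang, Pirot and Sereni~\cite{DKPS} traced results of this kind to one inequality for the hard-core model.

For a graph $F$ and $\lam>0$, let $Z_F(\lam)=\sum_I\lam^{|I|}$, where $I$ runs over the independent sets of $F$. The \emph{hard-core model} on $F$ at \emph{fugacity} $\lam$ gives $I$ probability $\lam^{|I|}/Z_F(\lam)$. Let $\beta_u,\gam_u$ be positive reals indexed by the vertices of a graph $G$. Then $G$ has \emph{local $(\beta,\gam)$-occupancy} at fugacity $\lam$ if
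\begin{equation}\label{eq:lo}
\beta_u\frac{\lam}{1+\lam}\frac1{Z_F(\lam)}+\gam_u\frac{\lam Z_F'(\lam)}{Z_F(\lam)}\ge1
\end{equation}
for every vertex $u$ and every induced subgraph $F$ of $G[N(u)]$. It has \emph{strong} local occupancy if \eqref{eq:lo} holds for all subgraphs $F$ of $G[N(u)]$. When a statement has no subscripts on $\beta$ and $\gam$, they are the same at all vertices. We write $d_u$ for the degree of $u$, and $\chi_f\le\chi_\ell\le\chi_c$ for the fractional, list and correspondence chromatic numbers.

\begin{theorem}[{\cite[Thm.~12]{DKPS}}]\label{thm:frac}
If $G$ has maximum degree $\Delta$ and local $(\beta,\gam)$-occupancy, then $\chi_f(G)\le\beta+\gam\Delta$.
\end{theorem}

The integral counterpart, which is the main theorem of~\cite{DKPS}, asks for much more. Say that $G$ has \emph{$p$-chromatic} local occupancy if, for every $u$ and every subgraph $F$ of $G[N(u)]$, either $Z_F(\lam)\le\beta_u\lam/(1+\lam)$, or a hard-core sample from $F$ has size at least $1/(p\gam_u)$ with probability at least $p$. This implies strong local occupancy.

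\begin{theorem}[{\cite[Thm.~13]{DKPS}}]\label{thm:old}
Let $G$ have maximum degree $\Delta\ge2$ and $p$-chromatic local $(\beta,\gam)$-occupancy at fugacity $\lam$, where $p\in(0,1)$. Let $\iota\in(0,1)$, and suppose that $\ell$ and each $p\gam_ud_u$ are at least $2\iota^{-2}\log(16\Delta^3)$. Suppose also that
\begin{equation}\label{eq:Z}
Z_F(\lam)\ge8\Delta^4\quad\text{whenever $F\subseteq G[N(u)]$ for some $u$ and $|V(F)|\ge\ell/8$.}
\end{equation}
Then $G$ has an $\sH$-colouring for every cover $\sH=(L,H)$ with
\[
|L(u)|\ge\frac1{1-\iota}\left(\frac{\lam\ell}{1+\lam}\beta_u+\gam_ud_u\right)\quad\text{for all }u.
\]
\end{theorem}

\noindent
Covers are defined in Subsection~\ref{sub:covers}. Theorem~\ref{thm:old} falls short of Theorem~\ref{thm:frac} in three ways. The quantile condition must be verified afresh in each application. The term $\beta_u$ is inflated by a factor of order at least $\log\Delta$. And condition~\eqref{eq:Z} can force $\ell$ to be far larger still, which restricts ranges and worsens leading constants. The quantile condition was introduced to repair an earlier proof, and the remark after~\cite[Thm.~13]{DKPS} leaves open whether ordinary local occupancy would do.

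\subsection{Results in terms of chromatic number}

Our main result is that the hypothesis~\eqref{eq:lo} suffices by itself, and gives essentially the bound of Theorem~\ref{thm:frac}.

\begin{theorem}\label{thm:main}
Let $G$ have maximum degree $\Delta$ and strong local $(\beta,\gam)$-occupancy at some fugacity. If $\gam\le1/7$, then
\[
\chi_c(G)\le\left\lceil\frac{\beta+\gam\Delta}{1-\gam-3\gam\log(1/\gam)}\right\rceil.
\]
\end{theorem}

\noindent
Nothing is assumed about $\lam$, $\beta$ or $\Delta$. A second bound holds for every $\gam$, and for list colouring it needs only induced subgraphs.

\begin{theorem}\label{thm:sqrt}
Let $G$ have maximum degree $\Delta\ge1$ and local $(\beta,\gam)$-occupancy at fugacity $\lam$. Then
\[
\chi_\ell(G)\le\bigl\lceil\gam\Delta+2\sqrt{\beta\Delta}\,\bigr\rceil.
\]
If the local occupancy is strong, then
\[
\chi_c(G)\le\Bigl\lceil\gam\Delta+2\sqrt{\beta\Delta\bigl(1+\min\{1,\lam\}/\gam\bigr)}\,\Bigr\rceil.
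\]
In both cases, lists of the stated size admit at least $(\Delta/\beta)^{|V(G)|/2}$ colourings.
\end{theorem}

\begin{corollary}\label{cor:all}
If $G$ has maximum degree $\Delta\ge1$ and strong local $(\beta,\gam)$-occupancy, then $\chi_c(G)\le9(\beta+\gam\Delta)$. Moreover,
\[
\chi_c(G)\le\lceil(1+o(1))(\beta+\gam\Delta)\rceil\quad\text{as }\min\{\gam,\beta/\Delta\}\to0,
\]
and in particular whenever $\beta+\gam\Delta=o(\Delta)$.
\end{corollary}

\noindent
For triangle-free graphs one can take $\beta+\gam\Delta\sim\Delta/\log\Delta$~\cite{DJPR18,DKPS}, so lowering the leading constant $1$ would improve Shearer's bound. We do not obtain this constant when $\gam$ and $\beta/\Delta$ both stay bounded away from zero; see Section~\ref{sec:conc}.

The closest earlier work in method is that of Hurley and Pirot~\cite{HP21}. They used the counting argument of Rosenfeld~\cite{Ros20} (see also~\cite{WW22}) to colour graphs whose neighbourhoods have bounded average degree. Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK23} independently used it for triangle-free graphs. We borrow the form of the induction, and from~\cite{HP21} the observation that it makes short lists unlikely. The switching that connects this induction to an arbitrary local occupancy inequality is new, as far as we know.

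Several recent results concern particular graph classes. Davies and Tan~\cite{DT26} apply Theorem~\ref{thm:old} to graphs with few copies of $K_{t,t}$ in neighbourhoods, and we extend their bound in Section~\ref{sec:app}. By other methods, OpenAI~\cite{OAI26} has announced that $\chi_c=O_r(\Delta/\log\Delta)$ for $K_r$-free graphs, and Deng, Tang and Yang~\cite{DTY26} obtain $\chi\le(1+o(1))\Delta/\log\Delta$ when a three-colourable subgraph is forbidden. We do not use or recover these last two results.

\subsection{Results in terms of local colouring}

Theorem~\ref{thm:main} is the uniform case of the following statement, in which the list size at a vertex depends only on parameters in its closed neighbourhood.

\begin{theorem}\label{thm:local}
Let $G$ have strong local $(\beta,\gam)$-occupancy, with $\gam_u\le1$ for all $u$. Put
\[
\gam_u^*=\min_{v\in N[u]}\gam_v\qquad\text{and}\qquad\eps_u=\gam_u\bigl(1+3\log(1/\gam_u^*)\bigr).
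\]
Let $\sH=(L,H)$ be a cover in which every vertex $u$ satisfies either $|L(u)|>d_u$, or
\[
\eps_u<1\qquad\text{and}\qquad|L(u)|\ge\frac{\beta_u+\gam_ud_u}{1-\eps_u}.
\]
Then $G$ has an $\sH$-colouring.
\end{theorem}

\noindent
Some dependence on the neighbours of $u$ is unavoidable, even in bipartite graphs; see~\cite{DJKP20} and~\cite[Subsection~8.2]{DKPS}.

Theorems~\ref{thm:old} and~\ref{thm:local} are not comparable in their lower-order terms. Our last result contains Theorem~\ref{thm:old} and answers the question left open in~\cite{DKPS}.

\begin{theorem}\label{thm:restored}
Let $G$ have maximum degree $\Delta\ge2$ and strong local $(\beta,\gam)$-occupancy at fugacity $\lam$. Let $\iota\in(0,1)$ and $\ell\ge2\iota^{-2}\log(8\Delta^3)$, and suppose that~\eqref{eq:Z} holds. Then $G$ has an $\sH$-colouring for every cover $\sH=(L,H)$ with
\[
|L(u)|\ge\frac1{1-\iota}\cdot\frac{\lam\ell}{1+\lam}\beta_u+\gam_ud_u\quad\text{for all }u.
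\]
\end{theorem}

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:frame} proves a general counting theorem and deduces Theorems~\ref{thm:main}, \ref{thm:sqrt} and~\ref{thm:local} and Corollary~\ref{cor:all}. Theorem~\ref{thm:restored} is proved in Section~\ref{sec:tail}. Section~\ref{sec:app} gives two applications, and Section~\ref{sec:conc} describes what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural. We fix a fugacity $\lam>0$ and write
\[
s=1+1/\lam.
\]

\subsection{Covers and colourings}\label{sub:covers}

A \emph{cover} of $G$~\cite{DP18,Ber19} is a pair $\sH=(L,H)$ in which $H$ is a graph whose vertices, the \emph{colours}, are partitioned into cliques $L(u)$, $u\in V(G)$. For distinct $u$ and $v$, the edges between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. For $S\subseteq V(G)$ let $L(S)=\bigcup_{u\in S}L(u)$, and let $\cC(S)$ be the family of independent sets of $H[L(S)]$ of size $|S|$. Thus $\cC(\varnothing)=\{\varnothing\}$, and each $c\in\cC(S)$ contains one colour $c(u)\in L(u)$ for each $u\in S$. An \emph{$\sH$-colouring} is a member of $\cC(V(G))$, and $\chi_c(G)$ is the least $k$ such that one exists whenever all lists have size at least $k$. An ordinary list assignment gives a \emph{list cover}, in which equal colours are matched along each edge of $G$.

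For an independent set $c$ of $H$ and any vertex $u$, let $L_c(u)$ be the set of colours in $L(u)$ with no neighbour in $c\setminus L(u)$, and let $X_u(c)=|L_c(u)|$. Counting extensions to one more vertex gives
\begin{align}
\sum_{c\in\cC(S)}X_v(c)&=|\cC(S\cup\{v\})|&&\text{for }v\notin S,\label{eq:up}\\
\sum_{c\in\cC(S)}\frac1{X_u(c)}&\le|\cC(S\setminus\{u\})|&&\text{for }u\in S.\label{eq:down}
\end{align}
For~\eqref{eq:down}, note that a colouring of $S\setminus\{u\}$ with $m\ge1$ extensions contributes $m$ terms equal to $1/m$.

\subsection{Local occupancy with weights}

For a graph $F$, put
\[
\Phi_\gam(F)=Z_F(\lam)-\gam\lam Z_F'(\lam)=\sum_{I\text{ independent}}(1-\gam|I|)\lam^{|I|}.
\]
Call $F$ \emph{$(b,\gam)$-good} if $\Phi_\gam(F')\le b$ for every induced subgraph $F'$, and \emph{strongly} $(b,\gam)$-good if this holds for every subgraph. The graph with no vertices shows that $b\ge1$. Multiplying~\eqref{eq:lo} by $Z_F(\lam)$, we see that (strong) local occupancy says exactly that each $G[N(u)]$ is (strongly) $(\beta_u/s,\gam_u)$-good.

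This form of the condition survives averaging over random subgraphs. That standard device lets us lower fugacities and soften edges; for a multivariate treatment of local occupancy see~\cite{DSST26}.

\begin{lemma}\label{lem:soft}
Let $F$ be strongly $(b,\gam)$-good. For all $w\colon V(F)\to[0,\lam]$ and $\theta\colon E(F)\to[0,1]$,
\[
\sum_{T\subseteq V(F)}(1-\gam|T|)\prod_{u\in T}w(u)\prod_{e\in E(F[T])}\theta(e)\le b.
\]
If $\theta$ is identically zero, it suffices that $F$ be $(b,\gam)$-good.
\end{lemma}

\begin{proof}
Independently keep each vertex $u$ with probability $w(u)/\lam$, and delete each edge $e$ with probability $\theta(e)$. The left-hand side is the expectation of $\Phi_\gam$ of the resulting subgraph. If $\theta$ is zero, that subgraph is induced.
\end{proof}

\subsection{Probabilistic tools}

The following are needed only in Section~\ref{sec:tail}. If $\bI$ is a hard-core sample from $H$ and $A\subseteq V(H)$, then given $\bI\setminus A$, the set $\bI\cap A$ is a hard-core sample from $H[A\setminus N(\bI\setminus A)]$. This is the \emph{spatial Markov property}, and it is immediate from the definition.

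\begin{llll}[see~\cite{AS16}]
Let $B_1,\dots,B_n$ be events. Suppose that for each $i$ there is a set $\Gamma(i)$ of at most $d$ indices, including $i$, such that $\PP(B_i\mid\bigcap_{j\in R}\overline{B_j})\le p$ for every set $R$ of indices outside $\Gamma(i)$. If $4pd\le1$, then with positive probability no $B_i$ occurs.
\end{llll}

\begin{haxell}[\cite{Hax01}]
If the vertices of a graph of maximum degree at most $D$ are partitioned into nonempty parts of size at least $2D$, then some independent set meets every part.
\end{haxell}

\section{The framework}\label{sec:frame}

\subsection{The general theorem}

The results of this section all come from the following statement. The exceptional sets $J_v$ are needed only in Subsection~\ref{sub:trade}.

\begin{theorem}\label{thm:count}
Let $\sH=(L,H)$ be a cover of $G$ and let $U\subseteq V(G)$. For each $v\in U$, let $J_v\subseteq N(v)$ and $b_v,\gam_v,\ell_v>0$ be such that $G[N(v)\setminus J_v]$ is strongly $(b_v,\gam_v)$-good, and put $\sigma_v=s+3/(4\gam_v)$. Suppose that
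\begin{equation}\label{eq:lists}
|L(v)|\ge b_v\ell_v+\gam_vd_v+|J_v|+\sigma_v\sum_{u\in N(v)\cap U}\frac1{\ell_u}\quad\text{for all }v\in U.
\end{equation}
Then $|\cC(U)|\ge\prod_{v\in U}\ell_v$. For a list cover, the word ``strongly'' may be omitted and one may take $\sigma_v=s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Take $U=V(G)$, $J_v=\varnothing$, $b=\beta/s$ and $\ell=\sqrt{\sigma\Delta/b}$, where $\sigma$ is the appropriate value from Theorem~\ref{thm:count}. The right-hand side of~\eqref{eq:lists} is at most $\gam\Delta+2\sqrt{\beta\Delta\sigma/s}$. Here $\sigma/s=1$ for list covers, and $\sigma/s\le1+\min\{1,\lam\}/\gam$ in general. Finally, $\ell\ge\sqrt{\Delta/\beta}$.
\end{proof}

\subsection{Main ideas}

Consider list colouring first. Fix an uncoloured vertex $v$, a colour $x$, and a colouring in which no neighbour of $v$ has colour $x$. Any independent set $T$ of neighbours at which $x$ is available can be recoloured with $x$. Since $T$ is independent, this does not change the colours available at any $u\in T$, and so the result arises in exactly $\prod_{u\in T}(X_u-1)$ ways. Apart from colourings in which some neighbour is forced to take $x$, the set of neighbours coloured $x$ therefore follows a mixture of hard-core models with fugacities $1/(X_u-1)$. Local occupancy applies when these are at most $\lam$, and~\eqref{eq:down} shows inductively that they are usually much smaller.

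In a general cover, two vertices of $T$ may be adjacent in $G$, and the product structure is lost. We compensate with a mild repulsion along such edges, which Lemma~\ref{lem:soft} permits.

The argument needs $\ell_v$ to be a large multiple $Ks$ of $s$, which turns $\beta$ into $K\beta$. In Subsection~\ref{sub:trade} we cancel this factor $K$ at a relative cost of about $\gam\log K$.

\subsection{Proof of Theorem~\ref{thm:count}}

The theorem reduces to one inequality.

\begin{lemma}\label{lem:switch}
Let $S\subseteq V(G)$, $v\notin S$ and $J\subseteq N(v)$. Suppose that $G[N(v)\setminus J]$ is strongly $(b,\gam)$-good, and put $\sigma=s+3/(4\gam)$. Then
\[
\bigl(|L(v)|-\gam d_v-|J|\bigr)|\cC(S)|\le b\,|\cC(S\cup\{v\})|+\sigma\sum_{u\in N(v)\cap S}|\cC(S\setminus\{u\})|.
\]
For a list cover, ``strongly'' may be omitted and one may take $\sigma=s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
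We show by induction on $|S|$ that $|\cC(S\cup\{v\})|\ge\ell_v|\cC(S)|$ for all $S\subseteq U$ and $v\in U\setminus S$. The induction hypothesis gives $|\cC(S\setminus\{u\})|\le|\cC(S)|/\ell_u$ for each $u\in S$. Substituting this into Lemma~\ref{lem:switch} and using~\eqref{eq:lists}, we obtain $b_v\ell_v|\cC(S)|\le b_v|\cC(S\cup\{v\})|$. Now add the vertices of $U$ one at a time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Fix $x\in L(v)$. Let $N_x$ be the set of $u\in N(v)\cap S$ such that $x$ has a neighbour in $L(u)$, and call this unique neighbour $x_u$. For $c\in\cC(S)$ put
\[
T_x(c)=\{u\in N_x:c(u)=x_u\},\qquad\text{and let}\qquad\cA_x=\{a\in\cC(S):T_x(a)=\varnothing\}.
\]
Thus $a\in\cA_x$ exactly when $x\in L_a(v)$.

Let $F=G[N_x\setminus J]$. For $a\in\cA_x$ and $u\in V(F)$, write $M_a(u)=X_u(a)+1/\lam$. Define weights on the vertices and edges of $F$ by
\begin{align*}
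w_a(u)&=\begin{cases}1/M_a(u)&\text{if }x_u\in L_a(u),\\0&\text{otherwise,}\end{cases}\\
\theta_a(uu')&=\begin{cases}\dfrac{M_a(u)}{M_a(u)+1}\cdot\dfrac{M_a(u')}{M_a(u')+1}&\text{if }x_ux_{u'}\notin E(H),\\0&\text{otherwise.}\end{cases}
\end{align*}
Note that $w_a\le\lam$, and that $\theta_a$ is zero for a list cover. For $T\subseteq V(F)$ let
\[
W(a,T)=\prod_{u\in T}w_a(u)\prod_{e\in E(F[T])}\theta_a(e),
\]
and set $W(a,T)=0$ if $T$ meets $J$. If $W(a,T)>0$, then recolouring each $u\in T$ with $x_u$ turns $a$ into a colouring $c\in\cC(S)$ with $T_x(c)=T$. For $c\in\cC(S)$, let $\kappa(c)$ be the sum of $W(a,T_x(c))$ over all $a\in\cA_x$ that agree with $c$ outside $T_x(c)$. Grouping the pairs $(a,T)$ by the colouring they produce, and applying Lemma~\ref{lem:soft} for each $a$, we get
\begin{equation}\label{eq:kappa}
\sum_{c\in\cC(S)}\bigl(1-\gam|T_x(c)|\bigr)\kappa(c)=\sum_{a\in\cA_x}\sum_{T\subseteq V(F)}(1-\gam|T|)W(a,T)\le b|\cA_x|.
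\end{equation}
If $T_x(c)$ meets $J$, then $\kappa(c)=0$. We next estimate $\kappa(c)$ in the other case.

\begin{claim}
Suppose that $T=T_x(c)$ is disjoint from $J$. For $u\in T$, write $X_u=X_u(c)$ and let $D_u$ be the degree of $u$ in $G[T]$. Then
\[
1-\sum_{u\in T}\frac{s+3D_u}{X_u}\le\kappa(c)\le1.
\]
\end{claim}

Let $a\in\cA_x$ agree with $c$ outside $T$. Since $c$ is independent in $H$, the weight $\theta_a$ is positive on the edges of $G[T]$. Hence $W(a,T)>0$ if and only if $x_u\in L_a(u)$ for all $u\in T$. This says that $x_u$ and $a(u')$ are non-adjacent for all distinct $u,u'\in T$, which in turn says that $a(u')\in L_c(u')$ for all $u'\in T$. So the colourings $a$ that contribute to $\kappa(c)$ correspond to the choices of pairwise non-adjacent colours $a(u)\in L_c(u)\setminus\{x_u\}$ for $u\in T$. There are at most $\prod_{u\in T}(X_u-1)$ such choices. Choosing greedily, there are at least $\prod_{u\in T}(X_u-1-D_u)$, provided these factors are positive.

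Each such $a$ has weight
\[
W(a,T)=\prod_{u\in T}f_u(M_a(u)),\qquad\text{where }f_u(M)=\frac1M\left(\frac M{M+1}\right)^{D_u}.
\]
The colourings $a$ and $c$ differ on $D_u$ neighbours of $u$, and a neighbour blocks at most one colour of $L(u)$. Therefore
\begin{equation}\label{eq:M}
X_u-D_u\le M_a(u)\le M_u^+\coloneqq X_u+D_u+1/\lam.
\end{equation}
By Bernoulli's inequality, $1/f_u(M)\ge M+D_u$. So $W(a,T)\le\prod_{u\in T}1/X_u$, and $\kappa(c)\le1$.

For the lower bound we may assume that $X_u>s+3D_u$ for all $u\in T$. Then $M_a(u)>2D_u$ by~\eqref{eq:M}. Bernoulli's inequality also gives $f_u(M)\ge(1-D_u/M)/M$, and the right-hand side is decreasing for $M>2D_u$. Hence
\begin{align*}
\kappa(c)&\ge\prod_{u\in T}\frac{X_u-1-D_u}{M_u^+}\left(1-\frac{D_u}{M_u^+}\right)\\
&=\prod_{u\in T}\left(1-\frac{s+2D_u}{M_u^+}\right)\left(1-\frac{D_u}{M_u^+}\right)\ge1-\sum_{u\in T}\frac{s+3D_u}{X_u}.
\end{align*}
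This proves the claim.

It follows that for every $c\in\cC(S)$, with $T=T_x(c)$,
\begin{equation}\label{eq:loss}
(1-\gam|T|)(1-\kappa(c))\le|T\cap J|+\sigma\sum_{u\in T}\frac1{X_u(c)}.
\end{equation}
Indeed, the left-hand side is at most $0$ if $\gam|T|\ge1$, and at most $1$ if $T$ meets $J$. In the remaining case we use the claim together with
\[
(1-\gam|T|)(s+3D_u)\le s+3|T|(1-\gam|T|)\le s+\frac3{4\gam}.
\]
For a list cover, $T$ is independent in $G$, so $D_u=0$ and $\sigma=s$ suffices.

Adding~\eqref{eq:kappa} to the sum of~\eqref{eq:loss} over $c$ yields
\[
\sum_{c\in\cC(S)}\bigl(1-\gam|T_x(c)|\bigr)\le b|\cA_x|+\sum_{c\in\cC(S)}\Biggl(|T_x(c)\cap J|+\sigma\sum_{u\in T_x(c)}\frac1{X_u(c)}\Biggr).
\]
Now sum over $x\in L(v)$. For each $c$, the sets $T_x(c)$ are pairwise disjoint subsets of $N(v)\cap S$, by the matching condition. Also $\sum_x|\cA_x|=|\cC(S\cup\{v\})|$ by~\eqref{eq:up}. An application of~\eqref{eq:down} completes the proof.
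\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}\label{sub:trade}

Strong local occupancy allows us to isolate a few vertices of a neighbourhood. Doing so exchanges a small increase in $\gam$ for a large decrease in $b$.

\begin{lemma}\label{lem:trade}
Let $F$ be strongly $(b,\gam)$-good, let $0\le a<1/\gam$, and let $J\subseteq V(F)$ have at least $sa$ vertices. Then $F-J$ is strongly $(b',\gam')$-good, where
\[
b'=\frac{be^{-a}}{1-\gam a}\qquad\text{and}\qquad\gam'=\frac{\gam}{1-\gam a}.
\]
In particular, $b\ge e^a(1-\gam a)$.
\end{lemma}

\begin{proof}
We may assume that $a>0$. Put $q=a/|J|\le1/s$, so that $q/(1-q)\le\lam$. Given a subgraph $F'$ of $F-J$, add the vertices of $J$ to it as isolated vertices. Apply Lemma~\ref{lem:soft} to this subgraph of $F$, with $\theta=0$, weight $\lam$ on $V(F')$ and weight $q/(1-q)$ on $J$. The subsets of $J$ have total weight $(1-q)^{-|J|}\ge e^a$ and weighted mean size $q|J|=a$. Hence
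\[
b\ge(1-q)^{-|J|}\bigl((1-\gam a)Z_{F'}(\lam)-\gam\lam Z_{F'}'(\lam)\bigr)=(1-q)^{-|J|}(1-\gam a)\Phi_{\gam'}(F'),
\]
which gives $\Phi_{\gam'}(F')\le b'$. The last assertion is the inequality $b'\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $U=\{u:|L(u)|\le d_u\}$. The other vertices can be coloured greedily at the end, so it suffices to show that $\cC(U)\ne\varnothing$. For $u\in U$ put $K_u=(\gam_u^*)^{-3}$ and $\ell_u=sK_u$.

Fix $v\in U$, and write $\beta$, $\gam$, $d$, $K$, $\eps$ for the values at $v$. Let $b=\beta/s$ and $g=1/\gam\ge1$. The hypothesis $\eps=\gam(1+\log K)<1$ gives
\begin{equation}\label{eq:g}
3\log g\le\log K<g-1.
\end{equation}
The convex function $y\mapsto y-1-3\log y$ is nonpositive at $y=1$ and at $y=4$, so $g>4$.

We first show that $d\ge s(g-1)$. Otherwise $a=d/s$ satisfies $\gam<1/(1+a)$, and Lemma~\ref{lem:trade} with $J=N(v)$ gives $b\ge e^a(1-\gam a)$. The expression $e^a(1-\gam a)-a(1-\gam)$ is affine in $\gam$. Its values at $\gam=0$ and $\gam=1/(1+a)$ are $e^a-a$ and $(e^a-a^2)/(1+a)$, and both are positive. So $b>a(1-\gam)$, that is, $\beta+\gam d>d$. This contradicts $v\in U$.

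We may therefore apply Lemma~\ref{lem:trade} with $a=g-1$. With~\eqref{eq:g}, it gives $b\ge e^{g-1}/g>g^2$, and so $s<\gam^2\beta$. Choose $J_v\subseteq N(v)$ of size $\lceil s\log K\rceil$, which is possible because $s\log K<d$. Then
\[
|J_v|\le s(g-1)+1\le sg\le\gam\beta.
\]
By Lemma~\ref{lem:trade} with $a=\log K$, the graph $G[N(v)\setminus J_v]$ is strongly $(b',\gam')$-good, where $\gam'\ge\gam$ and
\[
b'\ell_v+\gam'd=\frac{\beta+\gam d}{1-\gam\log K}.
\]
Every $u\in N(v)\cap U$ has $\gam_u^*\le\gam$, and hence $\ell_u\ge sg^3$. Since $g>4$, we also have $s+3/(4\gam')\le sg$. So the last term of~\eqref{eq:lists} is at most $\gam^2d$. Altogether, with the parameters $(b',\gam')$ at $v$, the right-hand side of~\eqref{eq:lists} is at most
\[
(\beta+\gam d)\left(\frac1{1-\gam\log K}+\gam\right)\le\frac{\beta+\gam d}{1-\gam\log K-\gam}=\frac{\beta+\gam d}{1-\eps}\le|L(v)|.
\]
Theorem~\ref{thm:count} now shows that $\cC(U)\ne\varnothing$.
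\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}]
The function $\eps(\gam)=\gam+3\gam\log(1/\gam)$ is increasing on $(0,1/7]$, with $\eps(1/7)<1$ and $\eps(1/9)<7/8$. Theorem~\ref{thm:main} is thus a special case of Theorem~\ref{thm:local}.

For the corollary, recall that $\beta\ge s>1$. If $\gam\le1/9$, then Theorem~\ref{thm:main} gives $\chi_c(G)\le8(\beta+\gam\Delta)+1\le9(\beta+\gam\Delta)$. If $\gam>1/9$, then $\chi_c(G)\le\Delta+1\le9(\beta+\gam\Delta)$. Now let $\eta=\min\{\gam,\beta/\Delta\}$ tend to zero. If $\gam\le\eta^{1/4}$, apply Theorem~\ref{thm:main}. Otherwise $\beta=\eta\Delta$, and the square-root term in the second bound of Theorem~\ref{thm:sqrt} is $O(\eta^{1/8}\gam\Delta)$.
\end{proof}

\section{Concentration under ordinary local occupancy}\label{sec:tail}

For $x\in L(u)$, the \emph{layer} of $x$ is $\Lambda(x)=N_H(x)\setminus L(u)$. The layers of the colours in $L(u)$ are pairwise disjoint, and each induces a graph isomorphic to a subgraph of $G[N(u)]$. Under the hard-core model, the events that different layers are occupied need not be negatively correlated~\cite[Subsection~3.4]{DKPS}. Nevertheless, the number of unoccupied layers satisfies a Laplace transform bound of binomial type.

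\begin{lemma}\label{lem:laplace}
Suppose that $G[N(u)]$ is strongly $(b,\gam)$-good and has at most $d$ vertices. Let $\bI$ be a hard-core sample from any induced subgraph of $H[L(N(u))]$, and let $\bX$ be the number of $x\in L(u)$ with $\bI\cap\Lambda(x)=\varnothing$. Then
\[
\EE(1-t)^{\bX}\le(1-t/b)^{|L(u)|-\gam d}\qquad\text{for all }t\in[0,1).
\]
\end{lemma}

\begin{proof}
Let $F$ be a subgraph of $G[N(u)]$. For $y\in(0,1]$, the derivative of $y^{-1/\gam}(Z_F(y\lam)-b)$ is
\[
\gam^{-1}y^{-1/\gam-1}\bigl(b-Z_F(y\lam)+\gam y\lam Z_F'(y\lam)\bigr),
\]
which is nonnegative by Lemma~\ref{lem:soft}. Put $\tau=(1-t/b)^\gam$. Comparing $y=\tau$ with $y=1$ gives $Z_F(\tau\lam)-b\le(1-t/b)(Z_F(\lam)-b)$, that is,
\begin{equation}\label{eq:layer}
Z_F(\tau\lam)-t\le(1-t/b)Z_F(\lam).
\end{equation}

For $x\in L(u)$, let $\bY_x=1-t$ if $\bI\cap\Lambda(x)=\varnothing$, and let $\bY_x=\tau^{|\bI\cap\Lambda(x)|}$ otherwise. By the spatial Markov property and~\eqref{eq:layer},
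\[
\EE\bigl(\bY_x\bigm|\bI\setminus\Lambda(x)\bigr)\le1-t/b.
\]
The other variables $\bY_{x'}$ are nonnegative and are determined by $\bI\setminus\Lambda(x)$. Removing one factor at a time, we obtain $\EE\prod_x\bY_x\le(1-t/b)^{|L(u)|}$. On the other hand $|\bI|\le d$, so $\prod_x\bY_x\ge(1-t)^{\bX}\tau^d$.
\end{proof}

With this lemma in hand, the rest of the proof follows Molloy~\cite{Mol19}, Bernshteyn~\cite{Ber19} and~\cite[Subsection~3.3]{DKPS}.

\begin{proof}[Proof of Theorem~\ref{thm:restored}]
Vertices with more than $\Delta$ colours can be coloured last. We delete them, keeping $d_u$ and $\Delta$ as upper bounds on the degrees. Let $\bI$ be a hard-core sample from $H$, and call $u$ \emph{uncoloured} if $\bI\cap L(u)=\varnothing$. Let $B_u$ be the event that $u$ is uncoloured and at least one of the following holds:
\begin{enumerate}
\item[(a)] $|L_{\bI}(u)|\le\ell$;
\item[(b)] some $x\in L_{\bI}(u)$ has $|\Lambda(x)\setminus N_H[\bI]|>\ell/8$.
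\end{enumerate}
Condition on $\bI\setminus L(N(u))$, and assume that $u$ is uncoloured, since otherwise $B_u$ cannot occur. Then $\bI\cap L(N(u))$ is a hard-core sample from an induced subgraph of $H[L(N(u))]$.

Put $\mu=s(|L(u)|-\gam_ud_u)/\beta_u\ge\ell/(1-\iota)$. Lemma~\ref{lem:laplace} gives $\EE(1-\iota)^{|L_{\bI}(u)|}\le e^{-\iota\mu}$. By Markov's inequality, (a) has probability at most
\[
\bigl(e^{-\iota}(1-\iota)^{-(1-\iota)}\bigr)^\mu\le e^{-\iota^2\mu/2}\le\frac1{8\Delta^3}.
\]
For (b), fix $x\in L(u)$ and condition further on $\bI\setminus\Lambda(x)$. Let $F$ be the graph induced by the vertices of $\Lambda(x)$ with no neighbour in this set. Then $x\in L_{\bI}(u)$ with probability $1/Z_F(\lam)$, and in that case $\Lambda(x)\setminus N_H[\bI]=V(F)$. By~\eqref{eq:Z} and a union bound over at most $\Delta$ colours, (b) has probability at most $1/(8\Delta^3)$.

Thus $B_u$ has probability at most $1/(4\Delta^3)$ given any value of $\bI\setminus L(N(u))$. This set determines $B_v$ for every $v$ at distance at least $4$ from $u$, and at most $\Delta^3$ vertices lie within distance $3$ of $u$. By the local lemma, some independent set $I$ avoids all the events $B_u$. The lists $L_I(u)$ of the uncoloured vertices then have size greater than $\ell$, and each of their colours has at most $\ell/8$ neighbours in the other such lists. Haxell's theorem, applied after deleting the edges inside lists, extends $I$ to an $\sH$-colouring.
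\end{proof}

\section{Two applications}\label{sec:app}

By Corollary~\ref{cor:all}, any strong local occupancy estimate with $\beta+\gam\Delta=o(\Delta)$ is a correspondence colouring bound with the same leading constant. We give two examples in which Theorem~\ref{thm:old} loses something.

\subsection{Few complete bipartite subgraphs in neighbourhoods}

Fix $t\ge1$. Let $G$ have maximum degree $\Delta$, let $m\ge0$, and suppose that every induced subgraph $F$ of a neighbourhood contains at most $m|V(F)|/(2t)$ copies of $K_{t,t}$. Put $\rho=\Delta/(m+1)^{1/(2t-1)}$. Davies and Tan~\cite[Thm.~3]{DT26} prove that, for $\rho$ large in terms of $t$, such a graph has local occupancy at a suitable fugacity with
\[
\beta+\gam\Delta=\left(1+O_t\left(\frac{\log\log\rho}{\log\rho}\right)\right)\frac\Delta{\log\rho}.
\]
They obtain $\chi_c(G)\le(1+o(1))\Delta/\log\rho$ under the extra condition that $\log\rho/\log\log\Delta\to\infty$. This condition can be dropped.

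\begin{corollary}
For such a graph $G$, as $\rho\to\infty$ and uniformly in $\Delta$ and $m$,
\[
\chi_c(G)\le\left(1+O_t\left(\frac{\log\log\rho}{\log\rho}\right)\right)\frac\Delta{\log\rho}.
\]
\end{corollary}

\begin{proof}
The disjoint union of all subgraphs of $G$ satisfies the same hypothesis, and local occupancy for this union is strong local occupancy for $G$. Since $\gam=O(1/\log\rho)$, Theorem~\ref{thm:main} gives the bound. The rounding is absorbed because $\rho\le\Delta$.
\end{proof}

\noindent
The case $t=1$ also follows from~\cite{HP21}.

\subsection{Bounded clique number}

For graphs of clique number $\omega\ge3$, it is shown in~\cite[Subsection~7.2]{DKPS} that strong local occupancy holds with
\[
\beta+\gam\Delta\le(2+o(1))\Delta\sqrt{\log(\omega-1)/\log\Delta}\qquad\text{as }\Delta\to\infty.
\]
The correspondence colouring bound deduced there, which improves on Bonamy, Kelly, Nelson and Postle~\cite{BKNP22}, has $5$ in place of $2$. The authors observe that condition~\eqref{eq:Z} prevents their argument from going below $4$. Corollary~\ref{cor:all} gives the constant $2$ for all $\omega=\Delta^{o(1)}$. For fixed $\omega$, the bound announced in~\cite{OAI26} is of smaller order.

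\section{Concluding remarks}\label{sec:conc}

Corollary~\ref{cor:all} leaves one regime in which we match Theorem~\ref{thm:frac} only up to a constant factor, namely that in which $\gam$ and $\beta/\Delta$ are both bounded away from zero. We expect no loss there either.

\begin{conjecture}\label{conj}
If $G$ has maximum degree $\Delta$ and strong local $(\beta,\gam)$-occupancy, then $\chi_c(G)\le(1+o(1))(\beta+\gam\Delta)$ as $\Delta\to\infty$.
\end{conjecture}

\noindent
The missing regime contains inequalities in the style of Reed's conjecture. For example, take $\lam=1$ and let $G$ have clique number $\omega$. A subgraph $F$ of a neighbourhood with $y$ vertices and $m$ non-edges contains a clique on at least $y-m$ vertices, so
\[
\Phi_{2/3}(F)\le1+(y-m)/3\le(\omega+2)/3.
\]
Conjecture~\ref{conj} would therefore give $\chi_c(G)\le(\frac23+o(1))(\Delta+\omega)$, whereas Theorem~\ref{thm:sqrt} gives $\frac23\Delta+O(\sqrt{\omega\Delta})$.

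The obstacle is that~\eqref{eq:down} controls the fugacities $1/X_u$ only on average. This forces $\ell_v$ to be a large multiple of $s$, and Lemma~\ref{lem:trade} repays that factor cheaply only when $\gam$ is small. An analogue of Lemma~\ref{lem:laplace} for a suitable distribution on complete colourings would be a natural next step.

\begin{thebibliography}{99}

\bibitem{AS16} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{Ber19} A.~Bernshteyn. The Johansson--Molloy theorem for DP-coloring. \emph{Random Structures Algorithms}, 54:653--664, 2019.

\bibitem{BBCK23} A.~Bernshteyn, T.~Brazelton, R.~Cao, and A.~Kang. Counting colorings of triangle-free graphs. \emph{J. Combin. Theory Ser. B}, 161:86--108, 2023.

\bibitem{BKNP22} M.~Bonamy, T.~Kelly, P.~Nelson, and L.~Postle. Bounding $\chi$ by a fraction of $\Delta$ for graphs without large cliques. \emph{J. Combin. Theory Ser. B}, 157:263--282, 2022.

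\bibitem{DJPR18} E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts. On the average size of independent sets in triangle-free graphs. \emph{Proc. Amer. Math. Soc.}, 146:111--124, 2018.

\bibitem{DJKP20} E.~Davies, R.~de~Joannis~de~Verclos, R.~J. Kang, and F.~Pirot. Coloring triangle-free graphs with local list sizes. \emph{Random Structures Algorithms}, 57:730--744, 2020.

\bibitem{DKPS} E.~Davies, R.~J. Kang, F.~Pirot, and J.-S. Sereni. Graph structure via local occupancy. arXiv:2003.14361, 2020. Numbering refers to the 2026 revision.

\bibitem{DSST26} E.~Davies, J.~S. Sandhu, J.~Seo, and B.~Tan. Degree-sequence bounds for independent sets via multivariate local occupancy. arXiv:2605.05149, 2026.

\bibitem{DT26} E.~Davies and B.~Tan. Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy. arXiv:2611.02483, 2026.

\bibitem{DTY26} Z.~Deng, Q.~Tang, and C.~Yang. Colouring graphs with a forbidden three-colourable subgraph. arXiv:2612.13245, 2026.

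\bibitem{DP18} Z.~Dvo\v{r}\'ak and L.~Postle. Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8. \emph{J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{Hax01} P.~E. Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{HP21} E.~Hurley and F.~Pirot. Colouring locally sparse graphs with the first moment method. arXiv:2109.15215, 2021.

\bibitem{Mol19} M.~Molloy. The list chromatic number of graphs with small clique number. \emph{J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{OAI26} OpenAI. Correspondence coloring graphs with a forbidden clique. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Ros20} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.}, 27(3):P3.43, 2020.

\bibitem{She83} J.~B. Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.}, 46:83--87, 1983.

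\bibitem{WW22} I.~M. Wanless and D.~R. Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.}, 36:1663--1677, 2022.

\end{thebibliography}

\end{document}
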